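\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{para}[lemma]{}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Proper invariant metrics and slowly oscillating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abels, Manoussos and Noskov that a proper action on a locally compact $\sigma$-compact Hausdorff space preserves a family of proper finite-valued continuous pseudometrics inducing the topology, and preserves a compatible proper metric if the space is metrizable. Properness comes from the single formula $\sup_g|f(gx)-f(gy)|$, where $f$ is a sum of Urysohn functions with weights $1/n$.
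\end{abstract}

\noindent{\scshape Subject classification}: Primary 54H15; Secondary 37B05, 54E35.

\noindent{\scshape Keywords}: Proper action, invariant metric, proper pseudometric, slowly oscillating function.

\section{Introduction}

This note is about realizing a proper action as an action by isometries of a proper metric space. Gao and Kechris \cite{GK} showed that the full isometry group of such a space acts properly. In the other direction, Koszul \cite{Ko} found invariant compatible metrics for proper actions on metrizable locally compact $\sigma$-compact spaces. His metrics need not be proper. Abels, Manoussos and Noskov \cite{AMN} obtained properness, and we give a new proof of their result. It has two versions, the first for metrizable spaces.

\begin{theorem}\label{metric}
Let $X$ be a metrizable, locally compact, $\sigma$-compact space with a proper action of a topological group $G$. Then the topology of $X$ is induced by a proper $G$-invariant metric.
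\end{theorem}

Without metrizability, a family of pseudometrics takes the place of the metric.

\begin{theorem}\label{pseudo}
Let $X$ be a locally compact, $\sigma$-compact Hausdorff space with a proper action of a topological group $G$. Then the topology of $X$ is induced by a family of pseudometrics, each of which is proper, $G$-invariant, continuous and finite-valued.
\end{theorem}

We know of two earlier proofs. The one in \cite{AMN} builds invariant pseudometrics and makes them proper modulo $G$. It then takes an infimum over chains in the translates of a fundamental set, controlled by Lebesgue numbers. The result may be infinite, and a second infimum over chains, using ``bridges'', repairs this. Ancel \cite{An} proves a more general theorem along similar lines, with the Alexandroff--Urysohn chain construction followed by a system of ``tunnels''. The case of a group acting on itself is older, see Struble \cite{St} and also Haagerup and Przybyszewska \cite{HP}.

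The proof below uses no chains, no fundamental set and no orbit space. It consists of two lemmas and needs nothing beyond Urysohn's lemma and elementary compactness arguments. It also gives Ancel's generalization with one hypothesis fewer, see \ref{ancel}.

The ingredients have a history. Taking the supremum of $|u(gx)-u(gy)|$ over the group is a classical way to prove the Birkhoff--Kakutani theorem \cite[\S 1.22]{MZ}. A supremum over the group is also used in \cite[section 6]{AMN}, where it produces bounded pseudometrics. Slowly oscillating functions, also called Higson functions, and their construction by spreading a change of value over many nested layers, come from coarse geometry, see \cite[Ch.~2]{Roe} and \cite{DW}. Our contribution is to observe that a proper action directly yields a \emph{proper} function of this kind, and that the supremum applied to this function does the work of both chain constructions.

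\section{Preliminaries}

Throughout, $X$ is a non-empty locally compact Hausdorff space, and $G$ is a topological group acting continuously on $X$. The action is \emph{proper} if
\[
G_{AB}:=\{g\in G;\ gA\cap B\neq\emptyset\}
\]
is compact whenever $A,B\subset X$ are compact. We assume this from now on, except in \ref{ancel}.

A \emph{pseudometric} is a symmetric function $d:X\times X\to[0,\infty]$ which vanishes on the diagonal and satisfies the triangle inequality. It is \emph{proper} if all balls $B_d(x,r)=\{y;\ d(x,y)<r\}$ with $r<\infty$ are relatively compact. A family of continuous pseudometrics induces the topology of $X$ as soon as each neighborhood of each point $x$ contains a ball $B_d(x,r)$ with $d$ in the family and $r>0$. A continuous function $f:X\to[0,\infty)$ is \emph{proper} if all the sets $\{f\le c\}$ are compact.

Urysohn's lemma is used in the following form. If $K\subset U\subset X$ with $K$ compact and $U$ open, then there is a continuous $h:X\to[0,1]$ which equals $1$ on $K$ and has compact support contained in $U$.

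\section{Slowly oscillating functions, outline of the proof}

For a function $u:X\to\mathbb R$ put
\[
d_u(x,y):=\sup_{g\in G}|u(gx)-u(gy)|.
\]
This is a $G$-invariant pseudometric, and
\begin{equation}\label{lower}
d_u(x,y)\ge|u(x)-u(y)|.
\end{equation}
It may be infinite. For $\mathbb R$ acting on itself by translations, $u(x)=x^2$ gives $d_u(x,y)=\infty$ whenever $x\ne y$, while $u(x)=\log(1+|x|)$ gives $d_u(x,y)=\log(1+|x-y|)$. The second function is our model. Write $\osc(u,A):=\sup\{|u(x)-u(y)|;\ x,y\in A\}$.

\begin{definition}
A continuous function $u:X\to\mathbb R$ is \emph{slowly oscillating} if for every compact $K\subset X$ and every $\varepsilon>0$ there is a compact $C\subset G$ such that $\osc(u,gK)\le\varepsilon$ for all $g\notin C$.
\end{definition}

Every continuous function $h$ with compact support is slowly oscillating, because $h$ vanishes on $gK$ for $g\notin G_{K,\supp h}$. The proof now runs as follows.

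\begin{enumerate}
\item If $u$ is slowly oscillating, then $d_u$ is finite-valued and continuous, see section \ref{sup}.
\item If $X$ is $\sigma$-compact, then there is a proper slowly oscillating function $f$, see section \ref{stairs}.
\item By \eqref{lower}, $d_f$ is proper, and the $d_h$ for compactly supported $h$ detect the topology. We add them, see \ref{end}.
\end{enumerate}

\section{Invariant pseudometrics from functions}\label{sup}

\begin{lemma}\label{A}
If $u$ is slowly oscillating, then $d_u$ is finite-valued and continuous.
\end{lemma}

\begin{proof}
Given a compact $K\subset X$ and $\varepsilon>0$, take $C$ as in the definition. We may assume that $C$ is non-empty. The function
\[
D(x,y):=\max_{g\in C}|u(gx)-u(gy)|
\]
is finite and continuous, as the maximum of a continuous function of $(g,x,y)$ over a compact set of parameters $g$. By the choice of $C$ we have $D\le d_u\le D+\varepsilon$ on $K\times K$. So on $K\times K$ the function $d_u$ is finite and is a uniform limit of continuous functions. Every point of $X\times X$ has a neighborhood of the form $K\times K$, and the lemma follows.
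\end{proof}

\section{The staircase construction}\label{stairs}

Picture a staircase whose $n$-th step has height $1/n$. It rises to infinity, although its steps become arbitrarily low. We make the steps so wide that a distant translate of a given compact set lies on at most two of them.

\begin{lemma}\label{B}
If $X$ is $\sigma$-compact, then there is a proper slowly oscillating function $f:X\to[0,\infty)$.
\end{lemma}

\begin{proof}
Write $X=A_1\cup A_2\cup\cdots$ with $A_n$ compact and non-empty. Let $K_1=A_1$, and let $K_{n+1}$ be a compact neighborhood of the compact set $A_{n+1}\cup K_n\cup G_{K_nK_n}K_n$. Then the interiors of the $K_n$ increase and cover $X$, and for all $g\in G$ and all $n$,
\begin{equation}\label{star}
gK_n\cap K_n\neq\emptyset\quad\Longrightarrow\quad gK_n\subset K_{n+1}.
\end{equation}
By Urysohn's lemma there are continuous functions $\varphi_n:X\to[0,1]$ with $\varphi_n=0$ on $K_n$ and $\varphi_n=1$ outside $K_{n+1}$. Define
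\[
f:=\sum_{n=1}^\infty\frac{\varphi_n}{n}.
\]
On each $K_n$ only finitely many terms are non-zero, so $f$ is continuous. Outside $K_{n+1}$ we have $f\ge1+\frac12+\dots+\frac1n$, so $f$ is proper. We claim that
\begin{equation}\label{slow}
gK_m\cap K_m=\emptyset\quad\Longrightarrow\quad\osc(f,gK_m)\le\frac2m.
\end{equation}
Indeed, let $n\ge m$ be the largest index for which $gK_m$ misses $K_n$. Then $gK_m$ meets $K_{n+1}$, hence so does the larger set $gK_{n+1}$. Now \eqref{star} gives
\[
gK_m\subset K_{n+2}\smallsetminus K_n.
\]
On this set $\varphi_k=1$ for $k<n$ and $\varphi_k=0$ for $k>n+1$. Therefore $\osc(f,gK_m)\le\frac1n+\frac1{n+1}\le\frac2m$, as claimed.

Given a compact $K\subset X$ and $\varepsilon>0$, choose $m$ with $K\subset K_m$ and $2/m\le\varepsilon$. By \eqref{slow}, $\osc(f,gK)\le\varepsilon$ for all $g$ outside the compact set $G_{K_mK_m}$.
\end{proof}

\begin{para}\label{end}
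\textbf{Proof of theorems \ref{metric} and \ref{pseudo}.}
Take $f$ from lemma \ref{B}. Any pseudometric $d\ge d_f$ is proper, since $B_d(x,r)\subset\{f\le f(x)+r\}$ by \eqref{lower}.

Let $\mathcal H$ be a set of compactly supported continuous functions $h:X\to[0,1]$ such that the sets $\{h>0\}$ form a base of the topology. It exists by Urysohn's lemma. The pseudometrics
\[
d_f+d_h,\qquad h\in\mathcal H,
\]
are $G$-invariant and proper, and by lemma \ref{A} they are finite-valued and continuous. If $h(x)>0$, then by \eqref{lower} the ball of radius $h(x)$ about $x$ for $d_f+d_h$ lies in $\{h>0\}$. So this family induces the topology of $X$, which proves theorem \ref{pseudo}.

If $X$ is also metrizable, then it is second countable, being a countable union of compact metrizable sets. Every base then contains a countable base, so we may take $\mathcal H=\{h_1,h_2,\dots\}$. Put
\[
d:=d_f+\sum_{j=1}^\infty2^{-j}d_{h_j}.
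\]
The series converges uniformly because $d_{h_j}\le1$. So $d$ is a $G$-invariant, proper, finite-valued, continuous pseudometric. If $h_j(x)>0$, then $B_d(x,2^{-j}h_j(x))\subset\{h_j>0\}$ by \eqref{lower}. Thus $d$ induces the topology of $X$, and it is a metric because $X$ is Hausdorff. This proves theorem \ref{metric}.\qed
\end{para}

The last paragraph used metrizability only to get a countable base. So we recover Struble's theorem \cite{St} without first metrizing the group.

\begin{corollary}
The topology of a second countable locally compact Hausdorff group is induced by a proper left invariant metric.
\end{corollary}

\begin{proof}
Such a group is $\sigma$-compact. Its action on itself by left translation is proper, since $G_{AB}=BA^{-1}$. Now apply \ref{end}.
\end{proof}

\section{Concluding remarks}

The proof is complete. We add an extension and two comparisons with earlier work.

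\begin{para}\label{ancel}
Let $G$ be any group of homeomorphisms of a locally compact $\sigma$-compact Hausdorff space $X$. Ancel \cite{An} calls $G$ \emph{nearly proper} if, for all compact $A,B\subset X$, the union of those translates $gA$ which meet $B$ is relatively compact. He calls $G$ \emph{equiregular} if, for every point $z$ and every open $U\ni z$, there is an open $V\ni z$ with $\overline V\subset U$ and the following property: each $x\in X$ has an open neighborhood $N$ such that every translate $gN$ which meets $\overline V$ lies in $U$. He obtains the conclusions of theorems \ref{metric} and \ref{pseudo} for equiregular nearly proper groups, assuming that $G\backslash X$ is regular.

Our construction gives the same conclusions without this assumption. Near properness provides sets $K_n$ satisfying \eqref{star}, hence a proper function $f$ satisfying \eqref{slow}. For \ref{end} to apply, it remains to check that $d_f$ and the $d_h$ are finite-valued and continuous. By the triangle inequality, continuity need only be checked on the diagonal.

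Let $h$ be continuous with compact support. Then $d_h$ is bounded. Given $\varepsilon>0$, cover $\supp h$ by finitely many sets $V_i$ which belong, as above, to open sets $U_i$ with $\osc(h,U_i)\le\varepsilon$. For $x\in X$ let $N$ be the intersection of the corresponding neighborhoods of $x$. Each $gN$ either misses $\supp h$ or lies in some $U_i$. Hence $d_h(x,y)\le\varepsilon$ for $y\in N$, and $d_h$ is continuous.

Now let $f_m=\sum_{n\le m}\varphi_n/n$. Up to an additive constant it has compact support, so $d_{f_m}$ is bounded and continuous. If $gK_m$ meets $K_m$, then $f=f_m$ on $gK_m$ by \eqref{star}. Otherwise \eqref{slow} applies. Thus $d_f\le d_{f_m}+2/m$ on $K_m\times K_m$ for every $m$. It follows that $d_f$ is finite-valued and that $d_f(x,y)\to0$ as $y\to x$.
\end{para}

\begin{para}
For a proper action and a base point $x_0$, the formula $\Phi(x)(g)=f(gx)-f(gx_0)$ defines a map $\Phi:X\to C_0(G)$ with $\|\Phi(x)-\Phi(y)\|_\infty=d_f(x,y)$. This is close in spirit to the proper cocycles of Brown and Guentner \cite{BG} and of \cite{HP}, which are also built from differences of translates of slowly varying functions. There the functions are made from a proper invariant metric. Here the function comes first.
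\end{para}

\begin{para}
The chain constructions have one feature which ours lacks. They leave small distances unchanged, so an invariant compatible metric which is proper modulo $G$ can be made proper without altering it locally \cite[10.1]{AMN}. Adding $d_f$ changes small distances in general. Theorems \ref{metric} and \ref{pseudo} do not involve this refinement.
\end{para}

\end{document}
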